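\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\MM}{{\mathbf M}}
\newcommand{\mm}{{\mathfrak m}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\inner}[1]{\langle #1 \rangle}
\newcommand{\Proof}{\noindent {\bf Proof.~~}}
\newcommand{\eproof}{\hfill\rule{2.2mm}{3.0mm}\medskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}


\begin{document}
\title{Phase Retrieval at the Topological Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
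\maketitle

\begin{abstract}
This paper studies the minimal number $\mm(d)$ of vectors needed for phase retrieval in $\C^d$. Non-embedding theorems for complex projective space give $\mm(d)\geq 4d-2-2\alpha$, where $\alpha$ is the number of ones in the binary expansion of $d-1$. The known constructions save only about $\alpha$ measurements, even when arbitrary Hermitian measurements are allowed. We show that the full saving of $2\alpha$ is achieved by frames. For every $n$ and all sufficiently large $r$, the dimension $d=2^rn+1$ satisfies $\mm(d)\leq 4d+1-2\alpha$. In these dimensions we also obtain the exact values $\mm(d)=4d-1-2\alpha$ when $\alpha\equiv2\pmod 4$ and $\mm(d)=4d-2\alpha$ when $\alpha\equiv 3\pmod 4$. The main tool is a theorem which converts continuous odd maps into phase retrievable frames.
\end{abstract}

\section{Introduction}

In many imaging systems, and in quantum tomography, a detector records the intensity of a linear measurement and loses its phase. Phase retrieval is the task of determining a signal from such data. The subject of this paper is the most basic question about it, namely how many measurements are needed.

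We begin with the notation. For a set of vectors $\F=\{f_1,\dots,f_m\}$ in $\C^d$ put
$$
  \MM_\F(x)=\bigl[\,|\inner{x,f_1}|^2,\dots,|\inner{x,f_m}|^2\,\bigr]^\top .
$$
The set $\F$ is {\em phase retrievable} if $\MM_\F(x)=\MM_\F(y)$ holds only when $y=cx$ with $|c|=1$. Let $\mm(d)$ be the smallest size of a phase retrievable set in $\C^d$, and let $\alpha(n)$ be the number of ones in the binary expansion of $n$.

Over the reals the corresponding number is $2d-1$, by Balan, Casazza and Edidin \cite{BCE06}. Wang and Xu \cite{WX14} settled the real problem for sparse signals as well, and singled out the determination of $\mm(d)$ as a leading open problem of the subject. The conjecture at that time was $\mm(d)=4d-4$. Bodmann and Hammen \cite{BH15} constructed phase retrievable sets of this size. Conca, Edidin, Hering and Vinzant \cite{CEHV15} proved that generic sets of this size are phase retrievable, and that $\mm(d)=4d-4$ when $d-1$ is a power of two. Vinzant \cite{V15} then disproved the conjecture with $11$ vectors in $\C^4$. Recently Huang and Kim \cite{HK26} showed that $\mm(4)=11$, and Kim \cite{K26} showed that $\mm(6)\leq 19$. Li \cite{L26} proved that $4d-5$ Gaussian vectors are phase retrievable with probability tending to zero, so small examples in high dimension have to be special.

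The best general lower bound is topological. A phase retrievable set of $m$ vectors embeds $\C\PP^{d-1}$ in $\R^{m-1}$. Heinosaari, Mazzarella and Wolf \cite{HMW13} combined this with the non-embedding theorems of Atiyah, Hirzebruch and Mayer \cite{AH59,M65}, which gives $\mm(d)\geq 4d-2-2\alpha(d-1)$; see also \cite{WX19}. If the measurements $|\inner{x,f_j}|^2$ are replaced by arbitrary Hermitian forms, then the bilinear maps found by Milgram \cite{M67} in 1967 show that $4d-3-\alpha(d-1)$ forms suffice \cite{HMW13}. To our knowledge this upper bound has been improved only by additive constants. This leads to the question: {\em can the saving of $2\alpha(d-1)$ permitted by topology be realized, and can it be realized by vectors?}

In Section 2 we answer both parts in the affirmative. For every $n$, all large $r$ and $d=2^rn+1$, we determine $\mm(d)$ to within $3$, and we determine it exactly when $\alpha(n)\equiv 2$ or $3 \pmod 4$. For example, $\mm(d)=4d-13$ for $d=63\cdot 2^r+1$ and $r$ large. As soon as $\alpha(n)\geq5$, our frames have fewer than $4d-3-\alpha(d-1)$ vectors. We do not estimate how large $r$ must be, and the value of $\mm(d)$ for general $d$ remains open.

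The proof has an algebraic half and a topological half. In Section 3 we show that a nowhere vanishing continuous odd map on a certain cone of polynomials can be turned into a phase retrievable frame, at the price of doubling the degree many times but with no loss in the number of measurements saved. Treating signals as polynomials follows \cite{BH15}, and the doubling is in the spirit of \cite{M67}. In Section 4 we construct the odd map, using Lin's theorem \cite{Lin80} and the root invariants of the powers of two \cite{B67,L69,MR93}.

\section{Minimal Sample Number for Complex Phase Retrieval}

In this section we state the main theorem and reduce it to a question about one cone. Let $\cP_n$ be the space of real polynomials of degree at most $n$. Let $W_n$ be the space of real polynomials $\beta(z,z')$ of degree at most $n$ in each variable with $\beta(z',z)=-\beta(z,z')$. It is spanned by the elements
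$$
  (x\wedge y)(z,z')=x(z)y(z')-y(z)x(z'),\qquad x,y\in\cP_n .
$$
For $0\leq k\leq n$ let $\cC_{n,k}\subset W_n$ consist of all finite sums
\begin{equation}\label{eq:cone}
  \beta=\sum_c (ah_c)\wedge(bh_c)=(a\wedge b)(z,z')\sum_c h_c(z)h_c(z')
\end{equation}
with $a,b\in\cP_k$ and $h_c\in\cP_{n-k}$. Both factors on the right range over closed cones, and a product of nonzero polynomials is nonzero. Hence $\cC_{n,k}$ is a closed cone, and clearly $\cC_{n,k}=-\cC_{n,k}$. Set
$$
  \cC_n:=\bigcup_{k\leq n}\cC_{n,k},\qquad \cD_n:=\bigcup_{k<n}\cC_{n,k},
$$
and let $\cG_n$ be the set of all $a\wedge b$ with $a,b$ coprime and $\max(\deg a,\deg b)=n$. It is a smooth manifold of dimension $2n-1$. If $\beta\neq0$ and $k$ is minimal in \eqref{eq:cone}, then $a,b$ are coprime and $\max(\deg a,\deg b)=k$. In particular
$$
  \cC_n\setminus\cD_n\subset\cG_n\subset\cC_n .
$$

We use the known lower bound in the following form.

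\begin{theo}\label{th:lower}{\rm (\cite{HMW13,WX19})}
Let $d\geq5$ be odd and $\alpha=\alpha(d-1)$. Then $\mm(d)\geq 4d-2-2\alpha+\epsilon_\alpha$, where $\epsilon_\alpha=0,0,1,2$ for $\alpha\equiv0,1,2,3\pmod 4$, respectively.
\end{theo}

Put $\kappa_\alpha=3,1,1,2$ for $\alpha\equiv0,1,2,3\pmod 4$, respectively, and
$$
  e(\alpha):=2\alpha-2-\kappa_\alpha\qquad(\alpha\geq2).
$$
Thus $e(2),e(3),\ldots$ is the sequence $1,2,3,7,9,10,11,15,\ldots$. The case $\alpha=1$ is covered by \cite{CEHV15}. For the other cases we have:

\begin{theo}\label{th:main}
Let $n$ be a positive integer with $\alpha:=\alpha(n)\geq2$. For all sufficiently large $r$, the dimension $d=2^rn+1$ satisfies
$$
  4d-2-2\alpha+\epsilon_\alpha\ \leq\ \mm(d)\ \leq\ 4d-2-2\alpha+\kappa_\alpha .
$$
In particular,
$$
  \mm(d)=\begin{cases}4d-1-2\alpha&\text{if }\alpha\equiv2\pmod 4,\\ 4d-2\alpha&\text{if }\alpha\equiv3\pmod 4.\end{cases}
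$$
\end{theo}
\Proof
The lower bound is Theorem \ref{th:lower}. By Theorem \ref{th:odd} below, there is a continuous odd map
$$
  \cC_N\setminus\{0\}\longrightarrow\R^{2N-1-e(\alpha)}\setminus\{0\}
$$
for some $N$ of the form $2^jn$. Theorem \ref{th:transfer}, applied to this map, gives $\mm(d)\leq 4d-4-e(\alpha)$ for $d=2^rn+1$ and all large $r$.
\eproof

\noindent
{\bf Remark.}~~Theorem \ref{th:lower} is valid for arbitrary Hermitian measurements, and so Theorem \ref{th:main} is valid for them too. For $\alpha\equiv2,3\pmod4$ our frames also give smooth embeddings of $\C\PP^{d-1}$ in a Euclidean space of the least possible dimension.

\section{Frames from Odd Maps}

The goal of this section is to convert continuous odd maps on $\cC_n$ into frames. We first describe the subspaces of $W_n$ that arise from frames, then show how to pass from degree $n$ to degree $2n$, and finally use this passage to linearize a given map.

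\subsection{Admissible subspaces}
Fix a Euclidean norm on $W_n$. For subspaces $L_\nu$ and $L$ we write $L_\nu\to L$ if
$$
  \sup\{\operatorname{dist}(\beta,L):\ \beta\in L_\nu,\ \|\beta\|\leq 1\}\longrightarrow0 .
$$
Equivalently, all accumulation points of unit vectors $\beta_\nu\in L_\nu$ lie in $L$. We then call $L$ a limit of the $L_\nu$; the dimensions need not agree. If $L$ meets a closed cone only in $0$, then by compactness so does $L_\nu$ for large $\nu$.

A {\em node} is a point of the interval $(-2,2)$. A {\em nodal form at $t$} is a linear form on $W_n$ of the type $\beta\mapsto\ell(\beta(t,\cdot))$, where $t$ is a node and $\ell$ is a linear form on $\cP_n$.

\begin{defi}
A {\em scheme of size $m\geq 2n+1$} consists of distinct nodes $t_1,\dots,t_m$ and a nodal form $B_j$ at each $t_j$. Its {\em kernel} is
$$
  \{\beta\in W_n:\ \text{there is } Q\in\cP_{2n} \text{ with } B_j(\beta)=Q(t_j)\text{ for all }j\}.
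$$
A subspace $L\subset W_n$ is {\em $m$-admissible} if it is a limit of kernels of schemes of size $m$. It is {\em regular} if $L\cap\cD_n=\{0\}$.
\end{defi}

A limit of $m$-admissible subspaces is $m$-admissible, and $W_n$ itself is $(2n+1)$-admissible. The link with phase retrieval is the following.

\begin{lem}\label{le:frame}
If $L\subset W_n$ is $m$-admissible and $L\cap\cC_n=\{0\}$, then $\mm(n+1)\leq m$.
\end{lem}
\Proof
Since $\cC_n$ is closed, we may assume that $L$ is the kernel of a scheme, with forms $B_j(\beta)=\ell_j(\beta(t_j,\cdot))$. Identify $\C^{n+1}$ with the complex polynomials of degree at most $n$. Conjugates and real and imaginary parts of polynomials are taken coefficientwise. We claim that the $m$ complex linear forms
$$
  p\longmapsto p(t_j)+i\eta\,\ell_j(p)
$$
are phase retrievable for all small $\eta>0$.

Suppose not. Then along a sequence $\eta\to0$ there are $p,q$ with equal measurements such that
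$$
  K_\eta(z,z'):=p(z)\bar p(z')-q(z)\bar q(z')
$$
has norm one. We have $\im K_\eta\in W_n$, and the equality of the measurements reads
$$
  K_\eta(t_j,t_j)+2\eta B_j(\im K_\eta)=O(\eta^2).
$$
As $m\geq 2n+1$, the polynomials $K_\eta(t,t)/\eta\in\cP_{2n}$ are bounded. Passing to a subsequence we get $K_\eta\to K\neq0$ with $K(t,t)\equiv0$ and $\im K\in L$.

The Hermitian matrices with at most one positive and at most one negative eigenvalue form a closed set. So $K$ is again of the form $p(z)\bar p(z')-q(z)\bar q(z')$. Write $p=x+iy$ and $q=x-iy$ with complex polynomials $x,y$. Then
$$
  K=2i\bigl(y(z)\bar x(z')-x(z)\bar y(z')\bigr).
$$
Hence $x,y\neq0$ and $y/x$ is real on $\R$. Therefore $x=ah$ and $y=bh$ with real coprime $a,b$ and a complex polynomial $h=h_1+ih_2$. It follows that $K=-2i\,(a\wedge b)\,h(z)\bar h(z')$ and
$$
  \im K=-2\,(a\wedge b)\bigl(h_1(z)h_1(z')+h_2(z)h_2(z')\bigr)\in\cC_n\setminus\{0\}.
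$$
This contradicts $L\cap\cC_n=\{0\}$.
\eproof

\begin{lem}\label{le:node}
\begin{itemize}
\item[\rm (i)] If $L$ is $m$-admissible and $B$ is a nodal form, then $L\cap\ker B$ is $(m+1)$-admissible.
\item[\rm (ii)] $W_n$ has a regular $(4n-1)$-admissible subspace of codimension $2n-2$.
\end{itemize}
\end{lem}
\Proof
For (i) it is enough to treat the kernel $L$ of a scheme. Let $B(\beta)=\ell(\beta(t,\cdot))$. Add a new node $t'$ with the form $\eta^{-1}\ell(\beta(t',\cdot))$. The old equations bound $Q$ by a constant times $\|\beta\|$. So the new kernel tends to $L\cap\ker B$ as $\eta\to0$ and $t'\to t$.

For (ii) consider the linear map $W_n\to\cP_{2n-2}$ sending $\beta$ to $(\partial_{z'}\beta)(t,t)$. It is onto, because it sends $z^i\wedge z^j$ to $(j-i)t^{i+j-1}$. Let $L$ consist of the $\beta$ whose image vanishes at $2n-2$ fixed distinct nodes. Then $L$ has codimension $2n-2$, and it is $(4n-1)$-admissible by (i). If a nonzero $\beta\in L$ has the form \eqref{eq:cone}, its image is the nonzero polynomial $(ab'-a'b)\sum h_c^2$. This polynomial must have degree $2n-2$ and only simple real roots. As $\deg(ab'-a'b)\leq 2k-2$, the nonnegative factor $\sum h_c^2$ has $2n-2k$ simple real roots. Thus $k=n$.
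\eproof

\subsection{Doubling the degree}
Put $w=w(z):=z^2-2$. Every node has two preimages $\pm t$ under $w$, and both are nodes. We write each polynomial as
$$
  x(z)=x_0(w)+z\,x_1(w).
$$
If $x\in\cP_{2n}$, then $x_0\in\cP_n$ and $x_1\in\cP_{n-1}$. Define linear maps $T:W_{2n}\to W_n$, $\Delta:W_{2n}\to\cP_{2n-1}$ and $\phi:W_n\to W_{2n}$ by
\begin{gather*}
  T(x\wedge y)=x_0\wedge y_0+x_1\wedge y_1,\qquad \Delta(x\wedge y)=x_0y_1-x_1y_0,\\
  \phi(a\wedge b)=(a\circ w)\wedge(b\circ w).
\end{gather*}
Then $T\phi$ is the identity, $\Delta\phi=0$, $\phi(\cG_n)\subset\cG_{2n}$, and
\begin{equation}\label{eq:delta}
  \beta(-z,z)=2z\,(\Delta\beta)(w).
\end{equation}
Fix once and for all a polynomial $g_n\in\cP_{2n-1}\setminus\{0\}$ with $2n-1$ distinct roots in $(-\infty,-2)$.

\begin{lem}\label{le:cone}
Let $\beta\in\cC_{2n}\setminus\{0\}$.
\begin{itemize}
\item[\rm (i)] If $\Delta\beta=0$, then $T\beta\in\cC_n\setminus\{0\}$. If moreover $T\beta\notin\cD_n$, then $\beta\notin\cD_{2n}$ and $\beta=\phi(T\beta)$.
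\item[\rm (ii)] If $\Delta\beta$ is a nonzero multiple of $g_n$, then $\beta\notin\cD_{2n}$.
\end{itemize}
\end{lem}
\Proof
Write $\beta$ as in \eqref{eq:cone}, with $2n$ in place of $n$ and with $k$ minimal. By \eqref{eq:delta},
$$
  \Delta\beta=P\cdot\Delta(a\wedge b),\qquad\text{where } P(w):=\sum_c h_c(z)h_c(-z).
$$
Here $\deg P\leq 2n-k$ and $\deg\Delta(a\wedge b)\leq k-1$. For $w<-2$ the number $z$ is imaginary and $P(w)=\sum|h_c(z)|^2$. So $P$ is not the zero polynomial, and $P\geq0$ on $(-\infty,-2)$. In case (ii), $P$ has $2n-k$ simple roots in this interval, which forces $k=2n$.

In case (i) we get $a(z)b(-z)=a(-z)b(z)$. Since $a,b$ are coprime, they are both even or both odd, and they cannot both be odd. Hence $k$ is even and
$$
  T\beta=\sum_c\sum_{i=0,1}(a_0h_{c,i})\wedge(b_0h_{c,i})\in\cC_{n,k/2}\setminus\{0\}.
$$
If $T\beta\notin\cD_n$, then $k=2n$. So $\beta\notin\cD_{2n}$, the $h_c$ are constants, and $\beta=\phi(T\beta)$.
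\eproof

For a subspace $L\subset W_n$, a nonzero $g\in\cP_{2n-1}$ and $\theta\in W_n$, we set
\begin{align*}
  \widehat L&:=\{\beta\in W_{2n}:\ \Delta\beta=0,\ T\beta\in L\},\\
  L[g,\theta]&:=\{\beta\in W_{2n}:\ \Delta\beta=\lambda g\text{ and }T\beta-\lambda\theta\in L\text{ for some }\lambda\in\R\}.
\end{align*}

\begin{lem}\label{le:double}
\begin{itemize}
\item[\rm (i)] If $L$ is regular, then so are $\widehat L$ and $L[g_n,\theta]$.
\item[\rm (ii)] If $L$ is $(4n-s)$-admissible with $s\geq1$, then $L[g,\theta]$ is $(8n-s-1)$-admissible.
\end{itemize}
\end{lem}
\Proof
Part (i) follows from Lemma \ref{le:cone}. For (ii) put $m=4n-s$. If $L_\nu\to L$ and $g^{(\nu)}\to g$, then $L_\nu[g^{(\nu)},\theta]\to L[g,\theta]$. So we may assume that $L$ is the kernel of a scheme, with nodes $w_1,\dots,w_m$ and forms $B_j(\beta)=\ell_j(\beta(w_j,\cdot))$. Extend the list to distinct nodes $w_1,\dots,w_{4n-1}$. For the same reason we may assume that $\deg g=2n-1$ and that $g(w_j)\neq0$ for all $j$.

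Let $t_j=\sqrt{w_j+2}$ and $\lambda_j(\beta):=(\Delta\beta)(w_j)/g(w_j)$. By \eqref{eq:delta}, $\lambda_j$ is nodal both at $t_j$ and at $-t_j$. For $j\leq m$ set
$$
  \ell_j^\pm(x):=\ell_j(x_0)\pm t_j^{-1}\ell_j(x_1),\qquad B_j^\pm(\beta):=\ell_j^\pm(\beta(\pm t_j,\cdot)).
$$
Expanding on $\beta=x\wedge y$ gives $B_j^++B_j^-=2B_j\circ T$. Consider the scheme on $W_{2n}$ with the forms
\begin{align*}
  \pm\eta^{-1}t_j\lambda_j+B_j^\pm-B_j(\theta)\lambda_j&\quad\text{at }\pm t_j,\qquad 1\leq j\leq m,\\
  \eta^{-1}t_j\lambda_j&\quad\text{at }t_j,\qquad m<j\leq 4n-1 .
\end{align*}
Its size is $m+4n-1=8n-s-1$. We show that its kernel tends to $L[g,\theta]$ as $\eta\to0$.

Let $\beta$ be a unit vector in the kernel, with polynomial $Q=Q_0(w)+zQ_1(w)$, where $Q_0\in\cP_{2n}$ and $Q_1\in\cP_{2n-1}$. Averaging the equations at $t_j$ and $-t_j$ gives
\begin{equation}\label{eq:even}
  Q_0(w_j)=B_j(T\beta)-\lambda_j(\beta)B_j(\theta),\qquad j\leq m.
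\end{equation}
Hence $Q_0$ is bounded independently of $\eta$. The equations at the $t_j$ now give
$$
  \lambda_j(\beta)=\eta Q_1(w_j)+O(\eta),\qquad j\leq 4n-1,
$$
so $\eta Q_1$ is bounded as well. Pass to a subsequence along which $\beta$, $Q_0$ and $\eta Q_1$ converge, and call the last limit $R$. In the limit, $\Delta\beta-gR$ has degree at most $4n-2$ and vanishes at $4n-1$ points. Thus $\Delta\beta=gR$, and comparing degrees shows that $R$ is a constant $\lambda$. Then \eqref{eq:even} says that $T\beta-\lambda\theta\in L$.
\eproof

\subsection{Linearizing an odd map}
We can now prove the main result of this section.

\begin{theo}\label{th:transfer}
Suppose that there is a continuous odd map
$$
  \Phi:\cC_n\setminus\{0\}\longrightarrow\R^{2n-1-e}\setminus\{0\}.
$$
Then $\mm(d)\leq 4d-4-e$ for $d=2^rn+1$ and all sufficiently large $r$.
\end{theo}
\Proof
Put $q=2n-1-e$. We say that a subspace of $W_N$ {\em saves $s$} if it is $(4N-s)$-admissible. Restrict $\Phi$ to unit vectors, extend it to the unit sphere of $W_n$ by Tietze's theorem, take the odd part, and extend homogeneously. We may thus assume that $\Phi$ is continuous on $W_n$ and that $\Phi(\lambda\beta)=\lambda\Phi(\beta)$ for $\lambda\in\R$.

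\medskip
{\em Step 1: reduction to a regular subspace.}
Let $L\subset W_N$ be a limit of regular subspaces $L_\nu$ which save $s\geq1$, and let $\theta\notin L$. By Lemma \ref{le:double}, the subspaces $L_\nu[g_N,\nu\theta]$ are regular and save $s+1$. We claim that
\begin{equation}\label{eq:release}
  L_\nu[g_N,\nu\theta]\longrightarrow\widehat{L+\R\theta}\qquad(\nu\to\infty).
\end{equation}
Indeed, let $\beta_\nu$ be unit vectors with $\Delta\beta_\nu=\lambda_\nu g_N$ and $T\beta_\nu-\nu\lambda_\nu\theta\in L_\nu$. If $\nu\lambda_\nu$ were unbounded, dividing by it would give $\theta\in L$. So $\nu\lambda_\nu$ is bounded and $\lambda_\nu\to0$, which proves \eqref{eq:release}.

Now choose a flag $V_0\subset V_1\subset\dots\subset V_{2n-2}=W_n$ with one-dimensional steps, where $V_0$ is given by Lemma \ref{le:node}(ii). The operation $L\mapsto\widehat L$ preserves inclusions of codimension one, since $T$ maps $\ker\Delta$ onto $W_N$. By \eqref{eq:release} and induction on $j$, the result of applying this operation $j$ times to $V_j$ is a limit of regular subspaces which save $j+1$.

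Take $j=2n-2$ and $N=2^jn$. By Lemma \ref{le:cone}(i), $T^j$ maps the nonzero points of $\cC_N$ in the limit subspace into $\cC_n\setminus\{0\}$. So the limit subspace meets the closed cone $\{\beta\in\cC_N:\Phi(T^j\beta)=0\}$ only in $0$. We obtain a regular subspace $L\subset W_N$ and a map $\Psi=\Phi\circ T^j$ to $\R^q$ with the property
\begin{equation}\label{eq:star}
  L\text{ is regular, saves }2n-1,\text{ and }\Psi\neq0\text{ on }(L\cap\cC_N)\setminus\{0\}.
\end{equation}
By regularity, the set $Z$ of unit vectors in $L\cap\cC_N$ is a compact subset of $\cG_N$.

\medskip
{\em Step 2: approximation.}
Let $\tau=-1$. This node satisfies $w(\tau)=\tau$. Let $\beta=a\wedge b\in\cG_N$ and $U=\operatorname{span}\{a,b\}$. Since $a,b$ are coprime and one of them has degree $N$, multiplication $U\otimes\cP_{N-1}\to\cP_{2N-1}$ is an isomorphism. Hence there is a unique linear map
$$
  \Gamma_\beta:\cP_{2N-1}\to\cP_{N-1}\quad\text{with}\quad\Gamma_\beta(uv)=u(\tau)v\qu(u\in U,\ v\in\cP_{N-1}).
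$$
It depends only on $U$, and continuously so.

Conversely $\Gamma_\beta$ determines $U$. To see this choose the basis with $a(\tau)=1$ and $b(\tau)=0$, so that $\ker\Gamma_\beta=b\cP_{N-1}$. If $u\in\cP_N$ satisfies $\Gamma_\beta(uv)=u(\tau)v$ for all $v$, then $(u-u(\tau)a)\cP_{N-1}\subset b\cP_{N-1}$. This forces $u-u(\tau)a\in\R b$, so $u\in U$.

A {\em multiplier} is a function on $\cG_N$ of the form $\gamma(\beta)=\ell(\Gamma_\beta(g))$, where $\ell$ is linear and $g\in\cP_{2N-1}$ satisfies $g(\tau)\neq0$. Such $g$ span $\cP_{2N-1}$, so the multipliers separate the points of $Z/\!\pm$. The coefficients $B_i(\beta)$ of $\beta(\tau,\cdot)$ are nodal forms at $\tau$ without a common zero on $Z$. Every continuous odd function $\psi$ on $Z$ can be written as
$$
  \psi=\sum_i B_i\cdot\frac{\psi B_i}{\sum_l B_l^2},
$$
and the fractions are even. By the Stone--Weierstrass theorem we may therefore assume, keeping \eqref{eq:star}, that each component of $\Psi$ is a finite sum of terms
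\begin{equation}\label{eq:term}
  B\,\gamma_1\cdots\gamma_p\qquad(p\geq0),
\end{equation}
where $B$ is nodal at $\tau$ and the $\gamma_i$ are multipliers.

\medskip
{\em Step 3: removing one multiplier.}
We show that doubling $N$ allows us to lower the total number of multipliers in $\Psi$ by one, keeping \eqref{eq:star} and the shape \eqref{eq:term}.

Nodal forms $B=\ell(\beta(\tau,\cdot))$ and multipliers $\gamma=\ell(\Gamma_\beta(g))$ in degree $N$ have lifts of the same kind in degree $2N$, namely
$$
  \widetilde B(\beta):=\ell\bigl((\beta(\tau,\cdot))_0\bigr),\qquad
  \widetilde\gamma(\beta):=\ell\bigl((\Gamma_\beta(g\circ w))_0\bigr).
$$
Because $w(\tau)=\tau$, they satisfy $\widetilde B\circ\phi=B$ and $\widetilde\gamma\circ\phi=\gamma$.

Pick a term \eqref{eq:term} with $p\geq1$, and let $\gamma_1=\ell(\Gamma_\beta(g))$. For $\delta>0$ put
\begin{align*}
  L_\delta&:=\{\beta\in W_{2N}:\ T\beta\in L,\ \Delta\beta=\delta\widetilde B(\beta)\,g\},\\
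  B_\delta(\beta)&:=\delta^{-1}\ell\bigl((\beta(\tau,\cdot))_1\bigr).
\end{align*}
The form $B_\delta$ is nodal at $\tau$. The subspace $L_\delta$ is the intersection of $L[g,0]$ with the kernel of $(\Delta\beta)(\tau)-\delta g(\tau)\widetilde B(\beta)$, and this form is nodal at $\tau$ by \eqref{eq:delta}. By Lemmas \ref{le:double} and \ref{le:node}, $L_\delta$ saves $2n-1$. As $\delta\to0$ we have $L_\delta\to\widehat L$, so $L_\delta$ is regular for small $\delta$.

Let $\beta_\delta\in L_\delta\cap\cC_{2N}$ be unit vectors which converge along a sequence $\delta\to0$. By Lemma \ref{le:cone}(i) the limit is $\phi(\beta^*)$ for some $\beta^*=a\wedge b\in L\cap\cG_N$. We can write $\beta_\delta=x\wedge y$ with $x\to a\circ w$ and $y\to b\circ w$. Then $x_0\wedge y_0\in\cG_N$ for small $\delta$, and
$$
  x_0y_1-y_0x_1=\delta\widetilde B(\beta_\delta)\,g .
$$
This equation gives $x_1,y_1=O(\delta)$. Applying $\Gamma_{x_0\wedge y_0}$ to it, we obtain
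\begin{align*}
  (\beta_\delta(\tau,\cdot))_1=x(\tau)y_1-y(\tau)x_1
  &=x_0(\tau)y_1-y_0(\tau)x_1+O(\delta^2)\\
  &=\delta\widetilde B(\beta_\delta)\,\Gamma_{x_0\wedge y_0}(g)+O(\delta^2).
\end{align*}
Hence $B_\delta(\beta_\delta)\to B(\beta^*)\gamma_1(\beta^*)$.

Form $\Psi_\delta$ from $\Psi$ by replacing the chosen product $B\gamma_1$ with $B_\delta$, and every other factor with its lift. Then $\Psi_\delta(\beta_\delta)\to\Psi(\beta^*)\neq0$. Since this holds for every convergent sequence $\beta_\delta$, the pair $(L_\delta,\Psi_\delta)$ satisfies \eqref{eq:star} in degree $2N$ for small $\delta$.

\medskip
{\em Step 4: conclusion.}
After finitely many repetitions of Step 3, \eqref{eq:star} holds and the $q$ components of $\Psi$ are nodal forms at $\tau$. This situation persists under any number of further doublings. Indeed, we may lift the forms and replace $L$ with $\widehat L$, which is the case $\delta=0$ of $L_\delta$. By Lemma \ref{le:node}(i), $L\cap\ker\Psi$ saves $2n-1-q=e$, and it meets $\cC_N$ only in $0$. Lemma \ref{le:frame} gives $\mm(N+1)\leq 4N-e$.
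\eproof

\section{Existence of the Odd Map}

In this section we construct the map needed in Theorem \ref{th:transfer}. We start from a linear map whose zeros avoid $\cD_N$, compute the bordism class of the zero set, and then remove the zeros.

\subsection{Results from topology}
An {\em $s$-framed manifold} is a closed $(s-1)$-dimensional manifold $X$ with a real line bundle $\xi$ and a stable isomorphism $TX\oplus\R\cong s\xi$. Here $s\xi$ is the sum of $s$ copies of $\xi$. By the Pontryagin--Thom construction, the bordism group $\Omega_s$ of such manifolds is the stable homotopy group $\pi_{-1}(\R\PP_{-s}^\infty)$ of the stunted projective spectrum. It is finite. Let $\iota_s\in\Omega_s$ be the class of $\R\PP^{s-1}$ with its standard structure. Taking the zero set of a transverse section of $\xi$ defines a homomorphism $\Omega_s\to\Omega_{s-1}$. It sends $\iota_s$ to $\iota_{s-1}$ and corresponds to collapsing the bottom cell.

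\begin{theo}\label{th:lin}
\begin{itemize}
\item[\rm (i)] {\rm (\cite{Lin80})} The inverse limit of the groups $\Omega_s$ is the group of $2$-adic integers, with topological generator $(\iota_s)_s$.
\item[\rm (ii)] {\rm (\cite{B67,L69,MR93})} For $\alpha\geq2$ one has $2^{\alpha-1}\iota_{e(\alpha)}=0$.
\end{itemize}
\end{theo}

Part (ii) is contained in the statement that the root invariant of $2^v$, $v\geq1$, lies in the stem $2v-1$, $2v-1$, $2v-2$, $2v-3$ for $v\equiv0,1,2,3\pmod4$, respectively. Since the groups are finite, (i) implies that for each $s'$ and all large $s$, the image of $\Omega_s\to\Omega_{s'}$ consists of multiples of $\iota_{s'}$.

Zeros are removed by means of the following standard result.

\begin{theo}\label{th:remove}{\rm (\cite{C80,K81})}
Let $E$ be a real vector bundle of rank $q$ over a manifold $M$ with $\dim M\leq 2q-3$. Suppose that a transverse section of $E$ has a compact zero set whose class in the normal bordism group $\Omega_{\dim M-q}(M;E-TM)$ is zero. Then the section can be changed on a compact set so as to have no zeros.
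\end{theo}

We also need the invariant of Atiyah, Patodi and Singer \cite{APS}. Let $X$ be a closed spin$^c$ manifold of odd dimension, with a real line bundle $\xi$ and a complex line bundle $E$. Let $\rho(X,E)\in\R/\Z$ be the difference of the reduced eta invariants of the Dirac operators twisted by $E$ and by $E\otimes\xi$. We omit $E$ when it is trivial. The invariant is a homomorphic image of the class of $(X,E)$ in $K_1(\R\PP^\infty)$, and it has the following properties.
\begin{itemize}
\item[(a)] It is an additive bordism invariant. It changes sign when the orientation is reversed, and when $E$ is replaced by $E\otimes\xi$.
\item[(b)] If $X'$ is the zero set of a transverse section of $2t\xi=\xi\otimes\C^t$, then $\rho(X',E)=\pm2^t\rho(X,E)$. This follows from (a), as the $K$-theory Euler class is $(1-\xi\otimes\C)^t$.
\item[(c)] Let $V$ be a complex vector bundle with Chern roots $v_j$ over a closed complex manifold $A$, let $X=S(V)/\!\pm$, and let $E$ be pulled back from $A$. Then
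$$
  \rho(X,E)=\pm\int_A\operatorname{ch}(E)\operatorname{td}(A)\prod_j\bigl(1+\exp(-v_j)\bigr)^{-1}.
$$
This is the equivariant index theorem for the disc bundle \cite{D78}. In particular $\rho(\R\PP^{2j-1})=\pm2^{-j}$.
\end{itemize}

\subsection{The space of coprime pairs}
Let $S\cG_N$ be the set of unit vectors in $\cG_N$, let $\PP\cG_N=S\cG_N/\!\pm$, and let $\xi$ be the line bundle of this double cover. Odd functions on $S\cG_N$ are sections of $\xi$.

The coefficient matrix of $\beta(z,z')/(z-z')$ is the {\em Bezoutian} of $\beta$. By a classical theorem (see \cite{HR84}), the inverses of the Bezoutians of the elements of $\cG_N$ are exactly the nonsingular $N\times N$ Hankel matrices. This identifies $\PP\cG_N$ with an open subset of $\R\PP^{2N-2}$, compatibly with $\xi$, and so fixes an isomorphism
\begin{equation}\label{eq:framing}
  T(\PP\cG_N)\oplus\R\cong(2N-1)\xi .
\end{equation}

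\begin{lem}\label{le:join}
\begin{itemize}
\item[\rm (i)] The normalized map $\phi^k:S\cG_N\to S\cG_{2^kN}$ extends to a continuous odd map on the join $S^{k-1}*S\cG_N$.
\item[\rm (ii)] The elements of $\cG_N\cap\cD_N$ with indefinite Bezoutian form a semialgebraic set of codimension at least $N-9$ in $\cG_N$.
\end{itemize}
\end{lem}
\Proof
We regard Hankel matrices of size $2N$ as bilinear forms $(x,y)\mapsto\ell(xy)$ on $\cP_{2N-1}$. Let $H$ be the inverse Bezoutian of $\beta\in\cG_N$. Since $w(z)-w(z')=(z-z')(z+z')$, the inverse Bezoutian of $\phi(\beta)$ in the basis $w^j,zw^j$ $(0\leq j<N)$ is the first of the two matrices
$$
  \begin{bmatrix}0&H\\H&0\end{bmatrix},\qquad\begin{bmatrix}P&0\\0&-P'\end{bmatrix}.
$$
The second one, with $P$ and $P'$ positive definite, is the matrix of the fixed real Hankel form $\int_{-1}^1x(iu)y(iu)\,du$. Every nontrivial linear combination of the two is nonsingular, as one sees from the Schur complement. These combinations give an odd extension of $\phi$ to $S^0*S\cG_N$. Iterating proves (i).

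For (ii), suppose that $\beta=x\wedge y\in\cG_N$ has a representation \eqref{eq:cone} with minimal $k<N$. If $k=1$, its Bezoutian is semidefinite. Let $k\geq2$. As $a\wedge b$ divides $x\wedge y$, the rational function $x/y$ is constant on the fibers of $a/b$. It is therefore the composition of $a/b$ with a real rational function of degree $N/k$. In particular $2\leq k\leq N/2$, and such $\beta$ depend on at most $(2k+2)+(2N/k+2)\leq N+8$ parameters.
\eproof

\subsection{The odd map}
It remains to prove the following.

\begin{theo}\label{th:odd}
Let $\alpha=\alpha(n)\geq2$ and $e=e(\alpha)$. For some $N$ of the form $2^jn$ there is a continuous odd map $\cC_N\setminus\{0\}\to\R^{2N-1-e}\setminus\{0\}$.
\end{theo}
\Proof
{\em Step 1: linear sections.}
Call a linear map $\mu:W_N\to\R^{2N-1-s}$ an {\em $s$-cut} if its kernel is regular and its restriction to $\cG_N$ is transverse to $0$. Its zero set in the projectivization of $\cC_N$ is then a closed submanifold $X(\mu)$ of $\PP\cG_N$. It has dimension $s-1$ and is $s$-framed by \eqref{eq:framing}. Cuts can be produced in three ways.

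First, $s$-cuts exist for $N=2^{s-1}n$. Start with the subspace of Lemma \ref{le:node}(ii) and apply the operation $L\mapsto L[g_N,0]$, from degree $N$ to degree $2N$, a total of $s-1$ times. It preserves regularity and raises the codimension by at most $2N-1$. This gives a linear map to $\R^{2N-1-s}$ with regular kernel, and a small generic perturbation is transverse by Sard's theorem.

Second, if $\mu$ is an $s$-cut on $W_N$, then $(\Delta,\mu\circ T)$ is an $s$-cut on $W_{2N}$ with zero set $\phi(X(\mu))$. Regularity and the description of the zero set come from Lemma \ref{le:cone}(i). For transversality at $\phi(a\wedge b)$, note that the derivative of $\Delta$ in the odd directions is $(x_1,y_1)\mapsto ay_1-bx_1$, which is onto $\cP_{2N-1}$. Along $\phi(\cG_N)$ the map is $(0,\mu)$.

Third, appending a generic linear form to an $s$-cut gives an $(s-1)$-cut. On bordism classes this is the homomorphism $\Omega_s\to\Omega_{s-1}$.

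By Theorem \ref{th:lin}(i), we can choose $s>2\alpha$ so that the image of $\Omega_s$ in $\Omega_{2\alpha}$ consists of multiples of $\iota_{2\alpha}$. Take an $s$-cut, apply the second operation $k=2\alpha+2$ times, and then apply the third. In the resulting degree $N=2^{s-1+k}n$ we obtain an $s$-cut, a $2\alpha$-cut $\mu$ and an $e$-cut $\mu'$, with zero sets
$$
  X_s\supset X_{2\alpha}\supset X_e .
$$
All three are framed by \eqref{eq:framing} in degree $N$, and for some integer $c$
\begin{equation}\label{eq:c}
  [X_{2\alpha}]=c\,\iota_{2\alpha},\qquad [X_e]=c\,\iota_e .
\end{equation}
Let $J$ be the join of $S^{k-1}$ with the double cover of $X_s$. It is a $2\alpha$-connected finite complex with a free involution. By Lemma \ref{le:join}(i), the inclusion of $X_s$ factors, compatibly with the double covers, as
\begin{equation}\label{eq:factor}
  X_s\longrightarrow J/\!\pm\ \longrightarrow\PP\cG_N .
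\end{equation}

\medskip
{\em Step 2: $c$ is divisible by $2^{\alpha-1}$.}
Give the complex polynomials of degree at most $N$ the coefficient inner product. Let $\widetilde M$ be the manifold of pairs $(x,y)$ of unit vectors, modulo a common unimodular factor. Let $M$ be its quotient by $y\mapsto-y$, with the associated line bundle $\xi$. If $E$ is the tautological bundle over $\C\PP^N$, with fiber $\C x$, then $\widetilde M$ is the sphere bundle of $(N+1)E^*$. By (c) and the substitution $\zeta=1-\exp(-2u)$,
$$
  \pm\rho(M,E^l)=\operatorname*{Res}_{u=0}\frac{\exp(-lu)\,du}{(1-\exp(-2u))^{N+1}}
  =\frac12\operatorname*{Res}_{\zeta=0}\frac{(1-\zeta)^{l/2-1}d\zeta}{\zeta^{N+1}} .
$$
Hence
\begin{equation}\label{eq:rho}
  \rho(M)=\frac12,\qquad\rho(M,E)=\pm\,2^{-2N-1}\binom{2N}{N}.
\end{equation}

On $\widetilde M$ consider the equations
\begin{gather}
  \im(\bar x\,y)=0\in\cP_{2N},\qquad\re\inner{x,y}=0,\qquad\re\bigl(\bar x(0)y(0)\bigr)=0,\label{eq:sys1}\\
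  \mu(\re x\wedge\re y+\im x\wedge\im y)=0.\label{eq:sys2}
\end{gather}
They are invariant under a common unimodular factor and odd in $y$. There are $2N+3$ equations in \eqref{eq:sys1}, and $2t$ in all, where $t=2N+1-\alpha$. So they define a section of $2t\xi$ over $M$. We determine its zero set.

As in Lemma \ref{le:frame}, the first equation gives $x=ah$ and $y=bh$ with $a,b$ real and coprime. By the second equation, $a$ and $b$ are linearly independent. The argument of $\mu$ in \eqref{eq:sys2} is then a nonzero element of $\cC_N$ of the form \eqref{eq:cone}. Since $\ker\mu$ is regular, $\max(\deg a,\deg b)=N$ and $h$ is constant. Up to a common factor, $(x,y)$ is thus a real orthonormal basis of a plane in $X_{2\alpha}$. Finally, the third equation says that $y(0)=0$ or $x(0)=0$, and by coprimality not both.

Every plane in $\PP\cG_N$ has an orthonormal basis with $y(0)=0$, and one with $x(0)=0$, each unique up to signs. This defines two disjoint copies $G^{(0)}$ and $G^{(1)}$ of $\PP\cG_N$ in $M$. Along them the equations \eqref{eq:sys1} are transverse. Indeed, in the imaginary directions the first equation has derivative $(u,v)\mapsto xv-uy$, which is onto $\cP_{2N}$. It vanishes identically on real pairs, where the second equation cuts out the orthonormal pairs transversally, and $x(0)y(0)$ has simple zeros as an orthonormal basis rotates in its plane. Consequently the whole section is transverse, and its zero set is $X^{(0)}\sqcup X^{(1)}$, where $X^{(i)}\subset G^{(i)}$ is a copy of $X_{2\alpha}$.

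On $G^{(0)}$ we may normalize $x(0)>0$, so $E$ is trivial there. On $G^{(1)}$ we may normalize $y(0)>0$. The involution then becomes $(x,y)\mapsto(-x,y)$, so $E\cong\xi\otimes\C$ there.

We now have three spin$^c$ structures on $X_{2\alpha}$. One comes from its framing, and the other two from $X^{(0)}$ and $X^{(1)}$. Each of them is induced by a spin$^c$ structure on the bundle $T(\PP\cG_N)\oplus\xi$ over the whole of $\PP\cG_N$. For the first this is due to \eqref{eq:framing}, and for the others to the isomorphism $TG^{(i)}\oplus(2N+3)\xi\cong TM$. Pull the three structures back to $J/\!\pm$ by \eqref{eq:factor}. This space is connected, and its only complex line bundles are the trivial one and $\xi\otimes\C$. So the structures differ at most by a global change of orientation and a twist by $\xi$. By (a), (c) and \eqref{eq:c}, there are signs $\sigma_0,\sigma_1$ with
$$
  \rho\bigl(X^{(0)}\sqcup X^{(1)},E^l\bigr)=\bigl(\sigma_0+(-1)^l\sigma_1\bigr)\,c\,2^{-\alpha}.
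$$
Choose $l\in\{0,1\}$ so that the first factor on the right is $\pm2$. By (b), the left side is $\pm2^t\rho(M,E^l)$. Together with \eqref{eq:rho} this yields
$$
  2c\equiv\pm4^N\quad\text{or}\quad 2c\equiv\pm\binom{2N}{N}\pmod{2^\alpha}.
$$
By Kummer's theorem, $\binom{2N}{N}$ is divisible by $2^{\alpha(N)}=2^\alpha$. In both cases $2^{\alpha-1}$ divides $c$.

\medskip
{\em Step 3: removing the zeros.}
By Step 2, \eqref{eq:c} and Theorem \ref{th:lin}(ii), we have $[X_e]=0$. So $X_e$ bounds a compact $e$-dimensional manifold $V$ over which $\xi$ and the framing extend. Since $J$ is $2\alpha$-connected, the odd map from the double cover of $X_e$ to $J$ extends to the double cover of $V$. By \eqref{eq:factor}, the inclusion of $X_e$ therefore extends to a map $V\to\PP\cG_N$ compatible with $\xi$.

The image of $J$ in $S\cG_N$ is connected and invariant under $\beta\mapsto-\beta$, so the Bezoutian has signature zero on it. We have $N-9>e$. By Lemma \ref{le:join}(ii) and general position, we may perturb the map on $V$, keeping it fixed on the boundary, so that it takes values in the projectivization $Y$ of $\cC_N\setminus\cD_N$. Note that $Y$ is open both in $\PP\cG_N$ and in the projectivization of $\cC_N$.

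Put $q=2N-1-e$. The map $\mu'$ is a transverse section of $q\xi$ over $Y$ with zero set $X_e$. By \eqref{eq:framing}, $q\xi-TY$ is stably $\R-e\xi$, so $V$ is a null-bordism of $X_e$ in $\Omega_{e-1}(Y;q\xi-TY)$. Also $\dim Y=2N-2\leq 2q-3$. By Theorem \ref{th:remove} we can change $\mu'$ on a compact subset of $Y$ so that it has no zeros there. Outside $Y$ it had none, since its kernel is regular. The result is a continuous odd map from the unit vectors of $\cC_N$ to $\R^q\setminus\{0\}$, and we extend it homogeneously.
\eproof

\noindent
{\bf Remark.}~~For $\alpha\equiv1$ and $\alpha\equiv0\pmod4$ the two bounds in Theorem \ref{th:main} differ by $1$ and by $3$, respectively, and we do not know the exact value. We also do not know whether $\mm(d)=4d-2\alpha(d-1)+o(\alpha(d-1))$ holds along all dimensions with $\alpha(d-1)\to\infty$. Both halves of our proof use the long run of zeros at the end of the binary expansion of $d-1$.

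\end{document}
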